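\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Two theorems on Hadamard powers]{Direct proofs of two theorems of Jain on Hadamard powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jain determined the exponents $r$ for which the matrix $[(1+x_ix_j)^r]$, with $x_1,\ldots,x_n$ distinct and positive, is positive semidefinite. We prove her theorem by a single induction, in which a row reduction lowers both the order of a determinant and its exponent by one. We also derive her companion theorem on $[\,|\cos((i-j)\pi/n)|^r\,]$ from the remainder formula for polynomial interpolation. In both cases the proof gives the inertia, as the sign pattern of a list of binomial coefficients.
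\end{abstract}

\maketitle

\section{Introduction}

Raising all the entries of a positive semidefinite matrix to the same power may or may not destroy its positivity. Write $A^{\circ r}=[a_{ij}^r]$ for the $r$th \emph{Hadamard power} of a matrix $A=[a_{ij}]$ with positive entries. If $A$ is positive semidefinite of order $n\ge 2$, then so is $A^{\circ r}$ for $r=0,1,2,\ldots$ by Schur's product theorem, and for all real $r\ge n-2$ by a theorem of FitzGerald and Horn \cite{fh}. These authors ruled out each remaining exponent $r$ by means of the matrix $[1+\varepsilon ij]$, with a small $\varepsilon>0$ depending on $r$. Jain \cite{j} discovered that no smallness is needed.

\begin{thm}[Jain]\label{thm1}
Let $n\ge 2$, and let $X=[1+x_ix_j]$, where $x_1,\ldots,x_n$ are positive and distinct. The real exponents $r$ that make $X^{\circ r}$ positive semidefinite are exactly the nonnegative integers and the numbers greater than $n-2$.
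\end{thm}

The proof in \cite{j} combines a rule of signs of Descartes type, a homotopy, and the inertia of $[(p_i+p_j)^r]$, which had been computed by Bhatia and Jain \cite{bj}. In \cite{j2} the theorem was extended to distinct real $x_i$ with $1+x_ix_j>0$. The simplest earlier proof known to us is due to Khare \cite{kh}. It shows by the rule of signs that a combination of the functions $(1+tx_j)^r$ either vanishes identically or has at most $n-1$ zeros. A Vandermonde argument excludes the first possibility for $r\ne 0,1,\ldots,n-2$, so that $X^{\circ r}$ is nonsingular. A homotopy then joins $X$ to the example of FitzGerald and Horn, and their theorem also supplies the positivity for $r>n-2$.

We replace all these steps by one computation, Lemma \ref{lem1}. It uses row operations and the fundamental theorem of calculus, and it gives the sign of every minor of $X^{\circ r}$. There is no counting of zeros, no homotopy and no small parameter, and neither half of the FitzGerald--Horn theorem is used.

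The other main result of \cite{j} concerns the $n\times n$ matrix
\begin{equation}\label{eqC}
C_r=\Bigl[\,\bigl|\cos\tfrac{(i-j)\pi}{n}\bigr|^r\,\Bigr],
\end{equation}
which Bhatia and Elsner \cite{be} had examined for even $n$.

\begin{thm}[Jain]\label{thm2}
For odd $n\ge 3$, the real exponents $r$ that make $C_r$ positive semidefinite are exactly the nonnegative even integers and the numbers greater than $n-3$.
\end{thm}

Jain bounds the number of zeros of each eigenvalue as a function of $r$, locates these zeros by computing ranks, and appeals to a theorem of Hiai \cite{h}. We instead write each eigenvalue as a binomial coefficient times a positive sum.

The devices we use are old. Dividing by a power and then differentiating comes from the usual proof of the rule of signs \cite[Part V]{ps}, and is applied in \cite{bj,j,j2} to count zeros of sums of powers. Subtracting consecutive rows to turn a determinant into an integral is familiar from the theory of Chebyshev systems \cite{ks} and from inductive proofs of the Harish-Chandra--Itzykson--Zuber formula. Gross and Richards \cite{gr} studied the total positivity of determinants like ours through a different integral representation, over the unitary group. Section 3 is a discrete form of the classical fact that the $j$th Chebyshev coefficient of a smooth function is a positive multiple of a value of its $j$th derivative. Our contribution is to show that these devices prove the two theorems outright.

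Sections 2 and 3 treat Theorems \ref{thm1} and \ref{thm2} respectively. They are independent of each other and of the works cited above, and each ends with the inertia of the matrix concerned. Throughout, the \emph{sign} of a real number is $1$, $0$ or $-1$, and $\binom{r}{k}=r(r-1)\cdots(r-k+1)/k!$ for real $r$.

\section{Proof of Theorem \ref{thm1}}

Put $\sigma_1(r)=1$, and for $n\ge 2$ put
\begin{equation*}
\sigma_n(r)=r^{n-1}(r-1)^{n-2}\cdots(r-n+2)^1=r^{n-1}\sigma_{n-1}(r-1).
\end{equation*}

\begin{lem}\label{lem1}
Let $x_1<\cdots<x_n$ and $y_1<\cdots<y_n$ be positive numbers. For every real $r$, the determinant of $[(1+x_iy_j)^r]$ has the sign of $\sigma_n(r)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $n\ge 2$. Dividing each row by its first entry does not change the sign of the determinant. It produces the matrix $[g_j(x_i)]$, where for $t>0$
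\begin{equation*}
g_j(t)=\Bigl(\frac{1+ty_j}{1+ty_1}\Bigr)^r,
\qquad
g_j'(t)=\frac{r\,(y_j-y_1)}{(1+ty_1)^{r+1}}\,(1+ty_j)^{r-1}.
\end{equation*}
The first column now consists of ones. Subtract row $i-1$ from row $i$ for $i=n,n-1,\ldots,2$, and expand along this column. Since a determinant is linear in each row, we get
\begin{align*}
\det[g_j(x_i)]_{i,j=1}^n
&=\det[g_j(x_i)-g_j(x_{i-1})]_{i,j=2}^n\\
&=\int_{x_1}^{x_2}\!\cdots\int_{x_{n-1}}^{x_n}\det[g_j'(t_i)]_{i,j=2}^n\;dt_n\cdots dt_2 .
\end{align*}
Taking the common factors out of its rows and columns, we see that the integrand is a positive multiple of
\begin{equation*}
r^{n-1}\det[(1+t_iy_j)^{r-1}]_{i,j=2}^n .
\end{equation*}
In the interior of the region of integration we have $t_2<\cdots<t_n$. By the induction hypothesis, the integrand has the sign of $r^{n-1}\sigma_{n-1}(r-1)=\sigma_n(r)$ at every such point. Hence so does the integral.
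\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Relabel the points so that $x_1<\cdots<x_n$. By Lemma \ref{lem1}, the leading principal minors of $X^{\circ r}$ have the signs of $\sigma_1(r),\ldots,\sigma_n(r)$.

If $r>n-2$, these are all positive, and $X^{\circ r}$ is positive definite by Sylvester's criterion. If $r$ is a nonnegative integer, then
\begin{equation}\label{eqbin}
X^{\circ r}=\sum_{k=0}^{r}\binom{r}{k}\,[x_i^kx_j^k]
\end{equation}
is a sum of positive semidefinite matrices. For any other $r$, let $k$ be the least nonnegative integer greater than $r$. Then $k+2\le n$. The last factor $r-k$ of $\sigma_{k+2}(r)$ is negative and all its other factors are positive. So $X^{\circ r}$ has a negative principal minor, and is not positive semidefinite.
\end{proof}

\begin{rem}
Positivity of the points served only to ensure that $1+ty_j>0$ for $x_1\le t\le x_n$. As $1+ty_j$ is affine in $t$, this holds whenever all the numbers $1+x_iy_j$ are positive. The same proof therefore gives the extension of Theorem \ref{thm1} to distinct real $x_i$ with $1+x_ix_j>0$, obtained in \cite{j2,kh}. Applied to all square submatrices, Lemma \ref{lem1} also gives the strict sign regularity of $[(1+x_iy_j)^r]$ for $r\ne 0,1,\ldots,n-2$, which is proved in \cite{j} for positive points and positive $r$.
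\end{rem}

The \emph{inertia} of a real symmetric matrix records how many of its eigenvalues are positive, zero and negative. The inertia of $X^{\circ r}$ was found in \cite{j} for $r\ge 0$. Our proof delivers it in a form that needs no division into cases.

\begin{thm}\label{thm3}
Let $X$ be as in Theorem \ref{thm1}. For every real $r$, the matrix $X^{\circ r}$ has the same inertia as
\begin{equation*}
B=\diag\Bigl(\tbinom{r}{0},\tbinom{r}{1},\ldots,\tbinom{r}{n-1}\Bigr).
\end{equation*}
\end{thm}

\begin{proof}
If $r\in\{0,1,\ldots,n-2\}$, then \eqref{eqbin} says that $X^{\circ r}=VBV^T$, where $V=[x_i^{j-1}]$ is an invertible Vandermonde matrix. For all other $r$ the leading principal minors of $X^{\circ r}$ are nonzero. Gaussian elimination then gives $X^{\circ r}=LDL^T$, where $L$ is unit lower triangular and the entries of the diagonal matrix $D$ are the ratios of consecutive leading principal minors. The first entry is $(1+x_1^2)^r>0$, and for $1\le k\le n-1$ the $(k+1)$th has the sign of $\sigma_{k+1}(r)/\sigma_k(r)=k!\binom{r}{k}$. In both cases Sylvester's law of inertia completes the proof.
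\end{proof}

\section{Proof of Theorem \ref{thm2}}

We need Cauchy's remainder formula for polynomial interpolation \cite[Chapter III]{d}, in the case of a power function. Its short proof is included.

\begin{prop}\label{prop1}
Let $s$ be real, and let $Q$ be a real polynomial of degree $j\ge 1$ with leading coefficient $a$ and with $j$ distinct positive zeros. Let $p$ be the polynomial of degree less than $j$ that agrees with $t^s$ at these zeros. Then for each $t>0$ there is a $\xi>0$ such that
\begin{equation*}
t^s-p(t)=\frac1a\binom{s}{j}\xi^{s-j}\,Q(t).
\end{equation*}
\end{prop}

\begin{proof}
If $Q(t)=0$, any $\xi$ will do. Otherwise choose $c$ so that the function $F(u)=u^s-p(u)-cQ(u)$ vanishes at $u=t$. Then $F$ has $j+1$ distinct zeros, and by Rolle's theorem $F^{(j)}(\xi)=j!\bigl(\binom{s}{j}\xi^{s-j}-ca\bigr)=0$ for some $\xi>0$.
\end{proof}

Let $n=2m+1$ and $s=r/2$. For $0\le k\le n-1$ put $\theta_k=k\pi/n$ and $t_k=\cos^2\theta_k$. Each $t_k$ is positive because $n$ is odd. As in \cite{j}, we note that the matrix $C_r$ in \eqref{eqC} is a symmetric circulant. Its first row is $(t_0^s,\ldots,t_{n-1}^s)$, and so its eigenvalues are
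\begin{equation}\label{eqeig}
\lambda_j=\lambda_{-j}=\sum_{k=0}^{n-1}t_k^s\cos 2j\theta_k,\qquad -m\le j\le m.
\end{equation}

\begin{lem}\label{lem2}
For $0\le j\le m$, the eigenvalue $\lambda_j$ has the sign of $\binom{s}{j}$.
\end{lem}

\begin{proof}
Clearly $\lambda_0>0$, so let $j\ge 1$. We have $\cos 2j\theta=Q(\cos^2\theta)$, where $Q(t)=T_j(2t-1)$ and $T_j$ is the Chebyshev polynomial. The polynomial $Q$ has degree $j$, a positive leading coefficient $a$, and $j$ distinct zeros in $(0,1)$. Take $p$ as in Proposition \ref{prop1}.

The function $p(\cos^2\theta)$ is a linear combination of the exponentials $e^{2\mathrm{i}l\theta}$ with integers $|l|<j$. Hence $p(\cos^2\theta)\cos 2j\theta$ is a combination of those with $0<|l|<2j$. Since $2j\le n$, each of the latter sums to zero over $\theta_0,\ldots,\theta_{n-1}$. Thus $\sum_k p(t_k)Q(t_k)=0$. Subtracting this from \eqref{eqeig} and using Proposition \ref{prop1}, we obtain positive numbers $\xi_k$ with
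\begin{equation*}
\lambda_j=\sum_{k=0}^{n-1}\bigl(t_k^s-p(t_k)\bigr)Q(t_k)
=\frac1a\binom{s}{j}\sum_{k=0}^{n-1}\xi_k^{\,s-j}\,Q(t_k)^2 .
\end{equation*}
The last sum is positive, since $Q(t_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem2}, $C_r$ is positive semidefinite exactly when $\binom{s}{0},\ldots,\binom{s}{m}$ are all nonnegative. They are nonnegative if $s$ is a nonnegative integer or $s>m-1$, that is, if $r$ is a nonnegative even integer or $r>n-3$. For any other $s$, let $k$ be the least nonnegative integer greater than $s$. Then $k+1\le m$ and $\binom{s}{k+1}<0$.
\end{proof}

\begin{rem}
The argument also covers $n=2m$ when $r>0$. The eigenvalues are then the $\lambda_j$ with $-m<j\le m$, and the only new feature is that $t_m=0$. Proposition \ref{prop1} remains valid at $t=0$ for $s>0$, because Rolle's theorem requires only continuity at the endpoints. So Lemma \ref{lem2} still holds, and $C_r$ is positive semidefinite exactly when $r$ is an even integer or $r>n-2$. This includes the failure of positivity for $n-4<r<n-2$ found in \cite{be}.
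\end{rem}

We end with the analogue of Theorem \ref{thm3}. It recovers the count of positive and negative eigenvalues made in \cite[Section 3]{j}.

\begin{thm}
For $n=2m+1$ and every real $r$, the matrix $C_r$ has the same inertia as
\begin{equation*}
\diag\Bigl(1,\tbinom{r/2}{1},\tbinom{r/2}{1},\tbinom{r/2}{2},\tbinom{r/2}{2},\ldots,\tbinom{r/2}{m},\tbinom{r/2}{m}\Bigr).
\end{equation*}
\end{thm}

\begin{proof}
By \eqref{eqeig} the eigenvalues are $\lambda_0,\lambda_1,\lambda_1,\ldots,\lambda_m,\lambda_m$, and Lemma \ref{lem2} gives their signs.
\end{proof}

\end{document}
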